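\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1.15in,vmargin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Ceresa class of Hermitian and Fermat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

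\begin{abstract}
We give a closed formula for the $\ell$-adic Abel--Jacobi image of the
Ceresa cycle of the Hermitian curve over $\F_{q^2}$, for every $q\ge3$ and
every prime $\ell\nmid q$. The class is an alternating trilinear form on the
group of rational points of the Jacobian, and its value on three points of
the curve is a sum of three products of discrete logarithms. Its order is
exactly $(q+1)/\gcd(2,q+1)$. We deduce a formula for the $\ell$-adic Ceresa
class of the Fermat curve of degree $m$ at every prime having a power
congruent to $-1$ modulo $m$, and show that these values determine the class
over $\Q$ up to torsion. The main tool is a four-term analogue of the
Steinberg relation for triple cup products on a projective curve.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth, geometrically irreducible projective curve of genus
$g\ge2$ over a field $K$, embedded in its Jacobian $J$ by means of a point
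$O\in X(K)$. The Ceresa cycle $X-[-1]_*X$ is homologically trivial. For each
prime $\ell$ invertible in $K$, it therefore has an Abel--Jacobi image
\[
 \nu_\ell(X,O)\in H^1(K,M_\ell),\qquad
 M_\ell=\bigl(\textstyle\bigwedge^3T_\ell J\bigr)(-1),
\]
called the $\ell$-adic Ceresa class. The cycle is zero when $X$ is
hyperelliptic and $O$ is a Weierstrass point. Ceresa proved that it is not
algebraically trivial for a very general complex curve of genus at least
three \cite{Ceresa}.

The first explicit nontrivial example was the Fermat quartic, treated by
Harris \cite{Harris} and by Bloch \cite{Bloch}. Otsubo expressed the complex
Abel--Jacobi image for Fermat curves of any degree through special values of
hypergeometric functions \cite{Otsubo}. Eskandari and Murty proved that the
cycle has infinite order in the Chow group when the degree has a prime factor
greater than $7$ \cite{EM}.

Much less is known about the value of the $\ell$-adic class. By a theorem of
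Hain and Matsumoto, it governs the Galois action on the two-step nilpotent
quotient of the pro-$\ell$ fundamental group \cite{HM}. For Fermat curves,
the action on the abelianization was described by Ihara and Anderson
\cite{Ihara,Anderson}, and the action on the graded pieces of the lower
central series by Davis, Pries, and Wickelgren \cite{DPW}. The Ceresa class
measures the extension between the first two graded pieces.

For degenerating curves over $\mathbb C(\!(t)\!)$, Corey, Ellenberg, and Li
studied the class by means of the dual graph \cite{CEL}. At a prime of good
reduction, one has to compute it for a curve over a finite field. Buhler,
Schoen, and Top computed components of it at individual primes for certain
curves of genus three \cite{BST}. Ellenberg, Logan, and Srinivasan use
reductions to certify that a given cycle has infinite order \cite{ELS}. The
closest work to ours is that of Bleher and Chinburg on cup products on curves
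over finite fields \cite{BC}. Following McCallum and Sharifi \cite{MS}, they
express these products through the solution of a norm equation in a Kummer
cover. They reduce them to the Weil pairing in genus one, and show that this
can fail in higher genus. To our knowledge, the class has not been evaluated
in closed form for any infinite family of non-hyperelliptic curves over
finite fields along which its order is unbounded.

We solve this problem for the Hermitian curves, and through them for the
Fermat curves that they cover. Let $q$ be a power of a prime $p$, and put
\[
 k=\F_{q^2},\qquad N=q+1,\qquad \Lambda=\Z/N\Z.
\]
Fix a primitive $N$-th root of unity $\zeta\in k$. Define
$\log:k\to\Lambda$ by
\begin{equation}\label{eq:log}
 c^{q-1}=\zeta^{\log c}\quad(c\ne0),\qquad \log0=0.
\end{equation}
If $X$ is maximal over $k$, that is, if it attains the Hasse--Weil upper
bound, then the classes $\nu_\ell(X,O)$ for all $\ell\ne p$ together amount
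to a single alternating trilinear form
\[
 \nu_{X,O}:J(k)\times J(k)\times J(k)\longrightarrow\Lambda.
\]
We call it the Ceresa form. The identification, including its sign, is fixed
in Section~\ref{sec:ceresa-form}.

\begin{theoremA}
Let $q\ge3$, let $\HH_q$ be the Hermitian curve $y^q+y=x^{q+1}$ over $k$, and
let $O$ be its point at infinity. The classes $P-O$, with $P\in\HH_q(k)$,
generate $J(k)$. For affine rational points $P_i=(a_i,b_i)$, $i=1,2,3$, put
\[
 h_{ij}=b_i+b_j^q-a_ia_j^q,\qquad
 \Delta=\det\begin{pmatrix}a_1&b_1&1\\a_2&b_2&1\\a_3&b_3&1\end{pmatrix}.
\]
Then
\begin{equation}\label{eq:main}
 \nu_{\HH_q,O}(P_1-O,P_2-O,P_3-O)
 =2\sum_{(i,j)}\log h_{ij}\cdot\bigl(\log(a_i-a_j)-\log\Delta\bigr),
\end{equation}
where $(i,j)$ runs over $(1,2),(2,3),(3,1)$.
\end{theoremA}

No general position hypothesis is needed, and the prime $\ell=2$ is included.
The formula has three terms for every $q$, although the genus is $q(q-1)/2$.
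Theorem~\ref{thm:triple} gives a version for an arbitrary Hermitian form. It
also determines the triple cup product on $H^1(\HH_q,\Lambda)$, exactly for
even $q$ and up to $2$-torsion for odd $q$.

The next result gives the order of the class.

\begin{theoremB}
Let $q\ge3$, and put $N'=(q+1)/\gcd(2,q+1)$.
\begin{enumerate}
\item The Ceresa form of $\HH_q$ has order exactly $N'$.
\item Choose any base point in $\HH_q(\overline k)$. If $n$ times the Ceresa
cycle is rationally equivalent to zero over $\overline k$, then $N'$
divides $n$.
\end{enumerate}
\end{theoremB}

Automorphisms can force the Ceresa class of a curve to be torsion; see
\cite{BLLS}. In the proof of Theorem~B they give a lower bound for its order.

For $m\ge4$, let $\mathcal F_m$ be the Fermat curve $x^m+y^m=z^m$ over $\Q$,
with base point $O_m=(0:1:1)$.

\begin{theoremC}
Let $m\ge4$, and let $\ell$ be any prime.
\begin{enumerate}
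\item Let $p\ne\ell$ be a prime with a power $q\equiv-1\pmod m$. The Ceresa
form of $\mathcal F_m$ over $\F_{q^2}$ is given by the finite sum
\eqref{eq:fermat}. It determines the restriction of
$\nu_\ell(\mathcal F_m,O_m)$ to a decomposition group at $p$.
\item Among the classes in $H^1(\Q,M_\ell)$ that are unramified outside a
finite set of primes, $\nu_\ell(\mathcal F_m,O_m)$ is determined up to
torsion by these restrictions at the primes $p\equiv-1\pmod m$.
\end{enumerate}
\end{theoremC}

Thus \eqref{eq:fermat} is an $\ell$-adic counterpart of Otsubo's formula. We
do not obtain a closed formula at the remaining primes, and we do not
consider the $p$-adic class in characteristic $p$.

On a maximal curve, the Ceresa form is twice a triple cup product. On the
Hermitian curve, every class in $H^1$ is represented by a ratio of products
of tangent lines, and so comes from a rational function on the plane. Any
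four linear forms in three variables satisfy a linear relation. We show that
twice the triple product of their ratios vanishes once they are scaled to
have sum zero (Theorem~\ref{thm:four-term}). Undoing the scaling produces the
determinants in \eqref{eq:main}, multiplied by values of the Weil pairing.

Section~\ref{sec:cup} relates the Ceresa class to cup products, and
Section~\ref{sec:relations} proves the four-term relation. Theorems~A and~B
are proved in Section~\ref{sec:hermitian}, and Theorem~C in
Section~\ref{sec:fermat}.

\section{Cup products and the Ceresa class}\label{sec:cup}

Cohomology without specified coefficients is \'etale cohomology with
coefficients in $\Lambda$. Varieties are taken over $k$, and a bar denotes
base change to $\overline k$. We use $\zeta$ to identify all Tate twists of
$\Lambda$ with $\Lambda$. Our reference for the standard properties of
\'etale cohomology is \cite{Milne}.

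The $N$-th powers in $k^*$ form the subgroup $\F_q^*$. Hence \eqref{eq:log}
identifies $H^1(k)=k^*/\F_q^*$ with $\Lambda$, and
\begin{equation}\label{eq:log-rules}
 \log(-c)=\log c,\qquad \log(c^q)=-\log c\qquad(c\in k).
\end{equation}

In this section $X$ is a maximal curve over $k$. The Frobenius endomorphism
of its Jacobian is multiplication by $-q$, so $J(k)=J[N]$; see \cite{RS}.

\subsection{The triple product}

By Kummer theory, $H^1(X)$ is the group of functions $a\in k(X)^*$ with
$\dv a=ND_a$ for some divisor $D_a$, modulo $N$-th powers. Let
$\bar a\in J[N]$ be the class of $D_a$. The map $a\mapsto\bar a$ gives an
exact sequence
\begin{equation}\label{eq:kummer}
 0\longrightarrow k^*/\F_q^*\longrightarrow H^1(X)
 \longrightarrow J[N]=H^1(\overline X)\longrightarrow0.
\end{equation}
Restriction to a point $O\in X(k)$ defines $\lambda_O:H^1(X)\to\Lambda$.
Explicitly, $\lambda_O(a)$ is the logarithm of the leading coefficient of $a$
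at $O$. In particular, $\lambda_O$ equals $\log$ on constants.

Let $e(a,b)\in\Lambda$ be the Weil pairing of $\bar a$ and $\bar b$. It is
alternating and perfect on $J[N]$. When $D_a$ and $D_b$ have disjoint
supports,
\begin{equation}\label{eq:weil}
 \zeta^{e(a,b)}=a(D_b)/b(D_a);
\end{equation}
see \cite{Howe}. Up to a universal sign, $e$ is the cup product on
$H^1(\overline X)$.

The trace gives an isomorphism
$H^3(X)=H^1(k,H^2(\overline X))\cong\Lambda$. Write $\langle a,b,c\rangle$ for
the trace of $a\cup b\cup c$. We fix the sign of the trace, for all curves at
once, by requiring that
\begin{equation}\label{eq:constant}
 \langle c,a,b\rangle=\log c\cdot e(a,b)\qquad(c\in k^*).
\end{equation}
By graded commutativity, $\langle\ ,\ ,\ \rangle$ is invariant under cyclic
permutations, and $2\langle\ ,\ ,\ \rangle$ is alternating. For a covering
$\pi:Y\to X$ of maximal curves, the projection formula gives
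\begin{equation}\label{eq:projection}
 \langle a,b,\Nm_\pi f\rangle=\langle\pi^*a,\pi^*b,f\rangle,\qquad
 e(a,\Nm_\pi f)=e(\pi^*a,f)
\end{equation}
for $a,b\in H^1(X)$ and $f\in H^1(Y)$.

For a linear form $\lambda$ on $H^1(X)$ or on $J[N]$, put
\[
 (\lambda\wedge e)(a,b,c)=\lambda(a)e(b,c)+\lambda(b)e(c,a)+\lambda(c)e(a,b).
\]

\subsection{The Ceresa form}\label{sec:ceresa-form}

Assume that $g\ge2$. The arithmetic Frobenius of $k$ acts on
$M_\ell=H^{2g-3}(\overline J,\Z_\ell(g-1))$ by $(-q)^3/q^2=-q$. Evaluating
cocycles at Frobenius gives $H^1(k,M_\ell)=M_\ell/NM_\ell$. By Poincar\'e
duality,
\begin{equation}\label{eq:identification}
 \prod_{\ell\ne p}H^1(k,M_\ell)=H^{2g-3}(\overline J)
 \cong\operatorname{Hom}\bigl(\textstyle\bigwedge^3J[N],\Lambda\bigr).
\end{equation}
The Ceresa form $\nu_{X,O}$ is the image of $(\nu_\ell(X,O))_{\ell\ne p}$. We
choose the universal sign in \eqref{eq:identification} so that the next
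formula holds as written. The formula is the arithmetic version of Johnson's
description of his homomorphism by cup products on a mapping torus
\cite{Johnson}.

\begin{proposition}\label{prop:ceresa-cup}
For $a,b,c\in H^1(X)$,
\[
 \nu_{X,O}(\bar a,\bar b,\bar c)
 =2\langle a,b,c\rangle-2(\lambda_O\wedge e)(a,b,c).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:constant}, the right-hand side does not change when one of the
functions is multiplied by a constant. We may therefore assume that
$\lambda_O$ vanishes on $a,b,c$.

Restriction from $J$ to $X$ is an isomorphism on $H^1$. Let $A,B,C\in H^1(J)$
correspond to $a,b,c$. These classes vanish at the origin, and a class
vanishing at the origin is determined by its image in $H^1(\overline J)$.
Hence $[-1]^*$ changes the sign of each of them, and of $\xi=A\cup B\cup C$.

Let $z\in H^{2g-2}(J)$ be the class of the Ceresa cycle. It lies in the
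subgroup $H^1(k,H^{2g-3}(\overline J))$, where it is the reduction of
$(\nu_\ell(X,O))_\ell$ modulo $N$. The Hochschild--Serre spectral sequence is
multiplicative, so the trace of $z\cup\xi\in H^{2g+1}(J)$ is
$\nu_{X,O}(\bar a,\bar b,\bar c)$. By the projection formula, this is the
trace on $X$ of the restriction of $\xi-[-1]^*\xi=2\xi$, which is
$2\langle a,b,c\rangle$.
\end{proof}

\section{Linear relations and cup products}\label{sec:relations}

For $r\ge1$, let
\[
 U_r=\{(y_0:\dots:y_r)\in\PP^r:\ y_0+\dots+y_r=0,\ y_0\cdots y_r\ne0\}.
\]
Write $[u]$ for the Kummer class of a unit $u$, and put
\[
 \sigma_r=[y_1/y_0]\cup\dots\cup[y_r/y_0]\in H^r(U_r).
\]

\begin{lemma}\label{lem:symbols}
We have $\sigma_r=0$ for $r=1,2,3$.
\end{lemma}

\begin{proof}
Since $-1$ is an $N$-th power in $k$, we have $\sigma_1=[-1]=0$, and signs
inside Kummer classes can be ignored.

The curve $U_2$ has trivial Picard group, so $H^2(U_2)$ embeds in the Brauer
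group of its function field. There $\sigma_2$ vanishes by the Steinberg
relation.

The surface $U_3$ is the complement in $\mathbb G_m^2$ of the curve
$1+x+y=0$, which is a copy of $U_2$. The class
$\sigma_3=[x]\cup[y]\cup[1+x+y]$ has residue $\pm\sigma_2=0$ along this
curve. By the Gysin sequence, it extends to $\mathbb G_m^2$. Since $k$ has
cohomological dimension one, every class in $H^3(\mathbb G_m^2)$ has the form
$[x]\cup[y]\cup[c]$ with $c\in k^*$. Thus
\[
 [x]\cup[y]\cup[1+x+y]=[x]\cup[y]\cup[c]
\]
on $U_3$ for some $c$. Taking the residue along $x=0$, and then at $y=0$,
gives $[c]=[1]=0$.
\end{proof}

Lemma~\ref{lem:symbols} does not by itself control a triple product on a
projective curve $X$, because all of $H^3(X)$ dies on any affine open subset.
We need vanishing across the coordinate hyperplanes, and for this we pass to
a quotient stack.

Let $r\in\{2,3\}$. Let $S$ be the open subset of the Fermat hypersurface
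$x_0^N+\dots+x_r^N=0$ on which at most one coordinate vanishes. The constant
group $G=\mu_N^{r+1}/\mu_N$, whose order is prime to $p$, acts on $S$. Put
$\mathcal S=[S/G]$, so that $H^*(\mathcal S)$ is the $G$-equivariant
cohomology of $S$. The divisors $C_i=\{x_i=0\}$ of $S$ are smooth and
pairwise disjoint. Put $\mathcal C_i=[C_i/G]$. The group $G$ acts freely on
the complement of the $C_i$, with quotient $U_r$, where $y_i=x_i^N$.

The character $(\epsilon_0,\dots,\epsilon_r)\mapsto\epsilon_i/\epsilon_j$ of
$G$ defines a class $\chi_{ij}\in H^1(\mathcal S)$. It restricts to
$[y_i/y_j]$ wherever $y_iy_j\ne0$. The next lemma uses the Euler class
argument of Atiyah and Bott \cite[Section~13]{AB}.

\begin{lemma}\label{lem:injective}
A class in $H^r(\mathcal S)$ that vanishes on $U_r$ and on every
$\mathcal C_i$ is zero.
\end{lemma}

\begin{proof}
Cohomological purity is local for the \'etale topology, so it applies to the
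smooth pairs $(\mathcal S,\mathcal C_i)$. We obtain an exact sequence
\[
 \bigoplus_iH^{r-2}(\mathcal C_i)\longrightarrow H^r(\mathcal S)
 \longrightarrow H^r(U_r).
\]
Our class is therefore the image of some $(\eta_i)$. The divisors are
disjoint, so its restriction to $\mathcal C_i$ is $c_i\cup\eta_i$, where
$c_i$ is the first Chern class of the normal bundle. It suffices to show that
multiplication by $c_i$ is injective.

Let $I\cong\mu_N$ be the subgroup of $G$ that scales $x_i$ alone. Choose
$j\ne i$, and let $G'$ be the kernel of $\epsilon_i/\epsilon_j$. Then
$G=I\times G'$. The group $I$ fixes $C_i$ pointwise, and $G'$ acts freely on
$C_i$ with quotient $U_{r-1}$. Hence $\mathcal C_i=U_{r-1}\times BI$. Each
group $H^t(I,\Lambda)$ is free of rank one over $\Lambda$, so
\[
 H^*(\mathcal C_i)=\bigoplus_{t\ge0}H^*(U_{r-1})\otimes H^t(I,\Lambda).
\]
Since $I$ acts faithfully on the normal line, the component of $c_i$ with
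$t=2$ is a generator of $H^2(I,\Lambda)$. Multiplication by this generator
maps $H^t(I,\Lambda)$ isomorphically onto $H^{t+2}(I,\Lambda)$. The other
components of $c_i$ have $t<2$. Thus, if $t$ is the largest index at which a
nonzero class $\eta$ has a nonzero component, then $c_i\cup\eta$ has a
nonzero component at $t+2$.
\end{proof}

\begin{theorem}\label{thm:four-term}
Let $X$ be a smooth projective curve over $k$, and let $r\in\{2,3\}$. Let
$s_0,\dots,s_r$ be nonzero sections of a line bundle on $X$ with
$s_0+\dots+s_r=0$. Suppose that their divisors are divisible by $N$ and have
pairwise disjoint supports. Then
\[
 2\,(s_1/s_0)\cup\dots\cup(s_r/s_0)=0\qquad\text{in }H^r(X).
\]
\end{theorem}

\begin{proof}
Let $Y$ be the normalization of $X$ in the \'etale algebra
\[
 k(X)[z_1,\dots,z_r]/(z_1^N-s_1/s_0,\dots,z_r^N-s_r/s_0).
\]
The divisors of the $s_i$ are divisible by $N$, so $Y\to X$ is an \'etale
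$G$-torsor. Their supports are disjoint, so $(1:z_1:\dots:z_r)$ defines an
equivariant morphism $Y\to S$. This gives a morphism $X\to\mathcal S$ under
which $\chi_{i0}$ pulls back to $s_i/s_0$. It is therefore enough to prove
that $2\xi=0$, where $\xi=\chi_{10}\cup\dots\cup\chi_{r0}$.

The restriction of $\xi$ to $U_r$ is $\sigma_r=0$. Fix $i$ and choose
$j\ne i$. The classes $\chi_{lj}$, $l\ne j$, are obtained from the classes
$\chi_{l0}$, $l\ne0$, by an integer matrix of determinant $\pm1$. Twice the
cup product is alternating, so
\[
 2\xi=\pm2\,\chi_{ij}\cup\prod_{l\ne i,j}\chi_{lj}.
\]
On $\mathcal C_i$, the last product is the pullback of the class
$\sigma_{r-1}=0$ from $U_{r-1}$. Lemma~\ref{lem:injective} now gives
$2\xi=0$.
\end{proof}

\begin{remark}
The case $r=2$ is a form of the Steinberg relation used in \cite{MS}. The
case $r=3$ is the one that applies to tangent lines in general position. Over
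$\mathbb C$, a related invariant of three functions on a curve is Goncharov's
Chow dilogarithm \cite{Goncharov}; we do not use it.
\end{remark}

\section{The Hermitian curve}\label{sec:hermitian}

Let $h$ be a nondegenerate Hermitian form on $k^3$, linear in the first
variable, and let $\HH\subset\PP^2$ be the curve $h(\mathbf x,\mathbf x)=0$.
It is isomorphic to $\HH_q$ over $k$. It is maximal, with genus $q(q-1)/2$
and $q^3+1$ rational points.

An isotropic vector will mean a nonzero $v\in k^3$ with $h(v,v)=0$. We write
$[v]$ for the corresponding point of $\HH$. If $[u]\ne[v]$, then
$h(u,v)\ne0$.

\subsection{Tangent lines and the Weil pairing}

For an isotropic vector $v$, the linear form $T_v(\mathbf x)=h(\mathbf x,v)$
defines the tangent line at $[v]$. Its divisor on $\HH$ is $N[v]$. The map
$v\mapsto T_v$ is additive, and $T_{cv}=c^qT_v$.

Let $\mathcal A$ be the group of formal integer combinations
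$\alpha=\sum\alpha_v(v)$ of isotropic vectors with $\sum\alpha_v=0$. Put
\[
 f_\alpha=\prod_vT_v^{\alpha_v}\in H^1(\HH).
\]
The image of $f_\alpha$ in $J[N]$ is the class of $\sum\alpha_v[v]$.

\begin{lemma}\label{lem:generation}
Differences of rational points generate $J(k)$, and the map
$\alpha\mapsto f_\alpha$ from $\mathcal A$ to $H^1(\HH)$ is surjective.
\end{lemma}

\begin{proof}
Let $d$ be the index of the subgroup generated by these differences. Class
field theory gives a geometrically irreducible unramified covering of $\HH$,
of degree $d$, in which every rational point splits completely. Its genus
$g'$ satisfies $2g'-2=d(q^2-q-2)$. The Hasse--Weil bound gives
\[
 d(q^3+1)\le(q+1)^2+dq(q^2-q-2),
\]
that is, $d(q+1)^2\le(q+1)^2$. Hence $d=1$. The second assertion follows from
\eqref{eq:kummer}, since $T_{cv}/T_v=c^q$.
\end{proof}

For isotropic vectors representing three distinct points, put
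\[
 \kappa(u,v,w)=\log\bigl(h(u,v)h(v,w)h(w,u)\bigr),
\]
and put $\kappa(u,v,w)=0$ if two of the points coincide. This is the finite
field analogue of Cartan's angular invariant in complex hyperbolic geometry.
By \eqref{eq:log-rules}, it depends only on the three points and changes sign
under a transposition.

\begin{lemma}\label{lem:kappa}
Let $u,v,w,v_0,\dots,v_3$ be isotropic vectors.
\begin{enumerate}
\item We have $2e(T_v/T_u,T_w/T_u)=2\kappa(u,v,w)$.
\item If $\kappa_i$ is the value of $\kappa$ on $(v_0,\dots,v_3)$ with $v_i$
omitted, then $2\sum_i(-1)^i\kappa_i=0$.
\item If $u,v,w$ are linearly dependent, then $2\kappa(u,v,w)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta(u,v,w)=e(T_v/T_u,T_w/T_u)-\kappa(u,v,w)$. This is an alternating
function of the three points. Suppose that $u,v,w,w'$ represent four distinct
points, and put
\[
 R=\frac{h(v,w')h(u,w)}{h(v,w)h(u,w')}.
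\]
For $a=T_v/T_u$ and $b=T_{w'}/T_w$, we have $b(D_a)=R$ and $a(D_b)=R^q$. By
\eqref{eq:weil},
\[
 e(a,b)=\log R=\kappa(u,v,w')-\kappa(u,v,w).
\]
Hence $\delta(u,v,w')=\delta(u,v,w)$. Since $\delta$ is alternating, any one
of its three arguments may be replaced by a fourth point. Therefore
\[
 \delta(u,v,w)=\delta(w',v,w)=\delta(w',u,w)=\delta(v,u,w)=-\delta(u,v,w).
\]
This proves (1). Part (2) follows from (1), because $e$ is bilinear and
alternating.

For (3), we may assume that the points are distinct, and rescale so that
$u+v+w=0$. Since $u+v$ is isotropic, $h(u,v)^q=-h(u,v)$. Thus
$2\log h(u,v)=0$ by \eqref{eq:log-rules}. The same holds for the other two
pairs.
\end{proof}

\subsection{The triple product}

Define
\begin{equation}\label{eq:Phi}
 \Phi(u,v,w)=\kappa(u,v,w)\cdot\log\det(u,v,w)\in\Lambda.
\end{equation}
This function is alternating, by \eqref{eq:log-rules}. We extend $\kappa$ and
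$\Phi$ trilinearly to formal sums of isotropic vectors. For $c\in k^*$, we
have
\begin{equation}\label{eq:Phi-scaling}
 2\Phi(cu,v,w)=2\Phi(u,v,w)+2\log c\cdot\kappa(u,v,w).
\end{equation}
This is clear if the determinant is nonzero, and follows from
Lemma~\ref{lem:kappa}(3) otherwise.

\begin{theorem}\label{thm:triple}
For all $\alpha_1,\alpha_2,\alpha_3\in\mathcal A$,
\[
 2\langle f_{\alpha_1},f_{\alpha_2},f_{\alpha_3}\rangle
 =-2\Phi(\alpha_1,\alpha_2,\alpha_3).
\]
\end{theorem}

\begin{proof}
By trilinearity, we may take $\alpha_i=(v_i)-(v_0)$ for isotropic vectors
$v_0,\dots,v_3$. Write $T_i=T_{v_i}$. Let $\kappa_i$, $\Phi_i$, and
$\Delta_i$ be the values of $\kappa$, $\Phi$, and $\det$ on the triple
obtained by omitting $v_i$. We must prove that $L=R$, where
\[
 L=2\langle T_1/T_0,T_2/T_0,T_3/T_0\rangle,\qquad
 R=-2\sum_{i=0}^3(-1)^i\Phi_i.
\]
Both $L$ and $R$ are alternating functions of the four vectors.

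Replace $v_0$ by $cv_0$. Each function $T_i/T_0$ is multiplied by $c^{-q}$,
whose logarithm is $\log c$. A product of two constant classes is zero, since
$H^2(k)=0$. By \eqref{eq:constant} and Lemma~\ref{lem:kappa}(1), the value of
$L$ increases by
\[
 2\log c\cdot(\kappa_1-\kappa_2+\kappa_3).
\]
By \eqref{eq:Phi-scaling}, $R$ increases by the same amount. Thus we are free
to reorder the four vectors and to rescale each of them.

Four vectors in $k^3$ are linearly dependent. Choosing a minimal dependent
subfamily, we may assume that
\[
 v_0+\dots+v_r=0,\qquad 1\le r\le3,
\]
and that the points $[v_0],\dots,[v_r]$ are distinct if $r\ge2$. Then
$T_0+\dots+T_r=0$. If $r=1$, the class $T_1/T_0=-1$ is trivial. If $r\ge2$,
Theorem~\ref{thm:four-term} applies to the sections $T_0,\dots,T_r$ of
$\mathcal O_{\HH}(1)$. In each case $L=0$.

For $i\le r$, we have $\Delta_i=\pm\Delta_0$. For $i>r$, the triple omitting
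$v_i$ is dependent, so $\Phi_i=0$ and $2\kappa_i=0$. Hence
$2\Phi_i=2\log\Delta_0\cdot\kappa_i$ for every $i$, and
Lemma~\ref{lem:kappa}(2) gives $R=0$.
\end{proof}

It remains to account for the base point. Fix an isotropic vector $o$, and
let $O=[o]$. Put
\begin{equation}\label{eq:rho}
 \rho(v)=\log h(o,v)\quad\text{if }[v]\ne O,\qquad \rho(co)=-\log c,
\end{equation}
and extend $\rho$ linearly to formal sums.

\begin{lemma}\label{lem:basepoint}
For $\alpha\in\mathcal A$, we have $\lambda_O(f_\alpha)=\rho(\alpha)$.
\end{lemma}

\begin{proof}
It suffices to show that $\lambda_O(T_v/T_o)=\rho(v)$. Both sides decrease by
$\log c$ when $v$ is replaced by $cv$, and both vanish for $v=o$. We may
therefore assume that $h(o,v)=1$. Choose coordinates in which
\begin{equation}\label{eq:standard-form}
 h\bigl((x,y,z),(x',y',z')\bigr)=y(z')^q+z(y')^q-x(x')^q,\qquad o=(0,1,0).
\end{equation}
Then $v=(a,b,1)$ for some $a,b\in k$, and $T_v/T_o=y-a^qx+b^q$ on the affine
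curve $y^q+y=x^{q+1}$. The functions $x,y$ have poles of orders $q,N$ at $O$.
Hence
\[
 \frac{T_v}{T_o}\Bigl(\frac xy\Bigr)^N
 =\frac{y-a^qx+b^q}{y}\cdot\frac{y^q+y}{y^q}
\]
has value $1$ at $O$, and $\lambda_O(T_v/T_o)=0=\rho(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The assertion on generators is Lemma~\ref{lem:generation}. Use
\eqref{eq:standard-form} and put $v_i=(a_i,b_i,1)$. Then
\[
 h(o,v_i)=1,\qquad h(v_i,v_j)=h_{ij},\qquad \det(o,v_i,v_j)=\pm(a_i-a_j).
\]
By Lemma~\ref{lem:basepoint}, $\lambda_O$ vanishes on each $T_{v_i}/T_o$.
Proposition~\ref{prop:ceresa-cup} and Theorem~\ref{thm:triple} show that the
left-hand side of \eqref{eq:main} equals
\[
 2\sum_{(i,j)}\Phi(o,v_i,v_j)-2\Phi(v_1,v_2,v_3).
\]
With the convention $\log0=0$, we have in all cases
\[
 \Phi(o,v_i,v_j)=\log h_{ij}\cdot\log(a_i-a_j),\qquad
 \Phi(v_1,v_2,v_3)=\log\Delta\cdot\sum_{(i,j)}\log h_{ij}.
\]
Substitution gives \eqref{eq:main}.
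\end{proof}

\subsection{The order of the class}

Changing the base point changes the Ceresa form by a form $\mu\wedge e$. We
therefore compute its order modulo all such forms.

\begin{proposition}\label{prop:order}
Let $q\ge3$ and $n\in\Z$. If $n\nu_{\HH,O}=\mu\wedge e$ for a linear form
$\mu$ on $J[N]$, then $N$ divides $2n$.
\end{proposition}

\begin{proof}
For $a\in H^1(\HH)$, put $\lambda(a)=\mu(\bar a)+2n\lambda_O(a)$. Then
$\lambda=2n\log$ on constants, and Proposition~\ref{prop:ceresa-cup} gives
\begin{equation}\label{eq:degenerate}
 2n\langle\ ,\ ,\ \rangle=\lambda\wedge e.
\end{equation}

These two properties determine $\lambda$. Indeed, the difference of two
solutions is a linear form $\mu'$ on $J[N]$ with $\mu'\wedge e=0$. Since
$g\ge2$, each member $x$ of a symplectic basis is orthogonal to a pair $y,z$
with $e(y,z)=1$, and then $\mu'(x)=(\mu'\wedge e)(x,y,z)=0$. The unitary
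group of $h$ acts on $\HH$ over $k$, so it preserves the triple product, the
Weil pairing, and the constants. It follows that $\lambda$ is invariant under
this group.

Fix $\tau\in k^*$ with $\tau^q=-\tau$. By Witt's theorem, the unitary group
is transitive on pairs of isotropic vectors $(u,v)$ with $h(u,v)=\tau$. Hence
$\lambda(T_v/T_u)$ has the same value $\lambda_0$ for all such pairs. The
vector $w=u+v$ is isotropic, and $h(u,w)=h(w,v)=\tau$. Thus
$\lambda_0=2\lambda_0$, so $\lambda_0=0$.

Now let $u,v$ represent any two distinct points. Write $v=cv'$ with
$c^q=h(u,v)/\tau$, so that $h(u,v')=\tau$. Since $2\log\tau=0$,
\[
 \lambda(T_v/T_u)=2n\log(c^q)=2n\log h(u,v).
\]
Adding this identity around a triangle gives $2n\kappa=0$. By
Lemmas~\ref{lem:generation} and~\ref{lem:kappa}(1), we obtain $2ne=0$. The
Weil pairing is perfect, so $N\mid2n$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
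Proposition~\ref{prop:ceresa-cup} shows that $N'$ kills the Ceresa form.
Proposition~\ref{prop:order}, with $\mu=0$, then gives (1).

Let $\theta\in(\bigwedge^2T_\ell J)(-1)$ be the class of the curve, and put
$M'_\ell=M_\ell/(T_\ell J\wedge\theta)$. The map $t\mapsto t\wedge\theta$ is
injective modulo $\ell$, by the symplectic basis argument above, so $M'_\ell$
is torsion-free. The image $\nu'_\ell$ of the Ceresa class in the cohomology
of $M'_\ell$ does not depend on the base point \cite[Section~4]{HM}.

The base point and the rational equivalence in (2) are defined over a finite
extension $k'$ of $k$. Hence $n\nu'_\ell=0$ in $H^1(k',M'_\ell)$ for every
$\ell\ne p$. The Frobenius of $k'$ acts on $M'_\ell$ by a positive power of
$-q$, so it has no nonzero invariants. By inflation--restriction, the map
$H^1(k,M'_\ell)\to H^1(k',M'_\ell)$ is injective. Thus $n\nu'_\ell=0$ in
$H^1(k,M'_\ell)=M'_\ell/NM'_\ell$. Under \eqref{eq:identification}, this says
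that $n\nu_{\HH,O}=\mu\wedge e$ for some $\mu$. Proposition~\ref{prop:order}
gives $N'\mid n$.
\end{proof}

\section{The Fermat curves}\label{sec:fermat}

\subsection{Supersingular reductions}

Let $m\ge4$ divide $N$, and put $s=N/m$. In this subsection $\mathcal F_m$ is
regarded as a curve over $k$, with Jacobian $J_m$. We take
\[
 h\bigl((x,y,z),(x',y',z')\bigr)=x(x')^q+y(y')^q-z(z')^q,\qquad o=(0,1,1).
\]
The map
\[
 \pi:\HH\longrightarrow\mathcal F_m,\qquad (x:y:z)\longmapsto(x^s:y^s:z^s),
\]
sends $O=[o]$ to $O_m$. It is a Galois covering whose group is the group of
unitary matrices
\[
 \Gamma=\{\diag(\epsilon_1,\epsilon_2,1):\epsilon_1^s=\epsilon_2^s=1\}.
\]
In particular, $\mathcal F_m$ is maximal over $k$. For $\alpha\in\mathcal A$,
put $\widetilde\alpha=\sum_{\gamma\in\Gamma}\gamma\alpha$, and let
$D(\alpha)\in J_m(k)$ be the class of $\sum_v\alpha_v\,\pi([v])$.

\begin{theorem}\label{thm:fermat}
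The map $D:\mathcal A\to J_m(k)$ is surjective. For
$\alpha_1,\alpha_2,\alpha_3\in\mathcal A$,
\begin{multline}\label{eq:fermat}
 \nu_{\mathcal F_m,O_m}\bigl(D(\alpha_1),D(\alpha_2),D(\alpha_3)\bigr)\\
 =-2\Phi(\widetilde\alpha_1,\widetilde\alpha_2,\alpha_3)
 -2\sum_{(i,j,l)}\rho(\widetilde\alpha_i)\,
 \kappa(o,\widetilde\alpha_j,\alpha_l),
\end{multline}
where $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$, and
$\Phi,\rho$ are given by \eqref{eq:Phi} and \eqref{eq:rho}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:generation}, the image of $D$ is $\pi_*J(k)$. Class field
theory attaches to this subgroup of $J_m(k)$ an unramified abelian covering
$Y\to\mathcal F_m$ in which $O_m$ splits completely. Its degree is the index
of the subgroup. By functoriality of the Artin map, its pullback to $\HH$ is
trivial, so $\pi$ factors through $Y$. The group $\Gamma$ is generated by the
matrices $\diag(\epsilon,1,1)$ and $\diag(1,\epsilon,1)$, each of which fixes
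a point of $\HH$. Hence $\pi$ has no nontrivial unramified intermediate
covering, and $D$ is surjective.

Put $g_i=\Nm_\pi f_{\alpha_i}$. Then $\bar g_i=D(\alpha_i)$. Since
$\gamma^*T_v=T_{\gamma^{-1}v}$, we also have
$\pi^*g_i=f_{\widetilde\alpha_i}$. Using \eqref{eq:projection},
Theorem~\ref{thm:triple}, and Lemmas~\ref{lem:kappa}(1)
and~\ref{lem:basepoint}, we obtain
\begin{align*}
 2\langle g_1,g_2,g_3\rangle
 &=2\langle f_{\widetilde\alpha_1},f_{\widetilde\alpha_2},f_{\alpha_3}\rangle
 =-2\Phi(\widetilde\alpha_1,\widetilde\alpha_2,\alpha_3),\\
 2e(g_j,g_l)&=2e(f_{\widetilde\alpha_j},f_{\alpha_l})
 =2\kappa(o,\widetilde\alpha_j,\alpha_l),\\
 \lambda_{O_m}(g_i)&=\lambda_O(f_{\widetilde\alpha_i})
 =\rho(\widetilde\alpha_i).
\end{align*}
Proposition~\ref{prop:ceresa-cup} now gives \eqref{eq:fermat}.
\end{proof}

\subsection{The class over \texorpdfstring{$\Q$}{Q}}

We now regard $\mathcal F_m$ and $J_m$ as defined over $\Q$. Fix a prime
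$\ell$, and write $T=T_\ell J_m$ and $M=(\bigwedge^3T)(-1)$. The following
Chebotarev argument is of the kind used in Kolyvagin's method; compare
\cite[Section~9]{Gross}.

\begin{proposition}\label{prop:chebotarev}
Let $c\in H^1(\Q,M)$ be unramified outside a finite set of primes. If $c$
vanishes on the decomposition groups at all but finitely many primes
$p\equiv-1\pmod m$, then $c$ has finite order.
\end{proposition}

\begin{proof}
Represent $c$ by a continuous cocycle on the Galois group $\mathcal G$ of the
maximal extension of $\Q$ unramified outside a finite set of places
containing $\infty$ and the divisors of $m\ell$. Put $K=\Q(\mu_m)$ and
$E=K(J_m[\ell^\infty])$. Let $\mathcal G_K$ and $\mathcal G_E$ be the
corresponding subgroups of $\mathcal G$, and let $\iota$ be a complex
conjugation. The group $\mathcal G_E$ acts trivially on $M$.

The set of $\sigma\in\mathcal G$ with $c(\sigma)\in(\sigma-1)M$ is closed,
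because $M$ is compact. It contains the Frobenius elements at almost all
primes $p\equiv-1\pmod m$. By the Chebotarev density theorem, it contains the
coset $\iota\mathcal G_K$. For $\sigma\in\mathcal G_E$, it follows that
\[
 \iota c(\sigma)=c(\iota\sigma)-c(\iota)\in(\iota-1)M.
\]
Hence $\iota$ acts by $-1$ on the subspace $W$ of
$M\otimes\overline\Q_\ell$ spanned by $c(\mathcal G_E)$. This subspace is
stable under $\mathcal G$, since $\mathcal G_E$ is normal.

We show that $W=0$. Under the automorphism group $\mu_m^2$ of the curve,
$T\otimes\overline\Q_\ell$ is a sum of lines with distinct characters. Each
line is stable under $\mathcal G_K$. The lines with inverse characters are
exchanged by $\iota$ and are dual under the Weil pairing. Thus every
character $\psi$ of $\mathcal G_K$ occurring in $T\otimes\overline\Q_\ell$
satisfies
\begin{equation}\label{eq:conjugate}
 \psi(\sigma)\psi(\iota\sigma\iota)=\chi_{\mathrm{cyc}}(\sigma),
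\end{equation}
where $\chi_{\mathrm{cyc}}$ is the cyclotomic character. The space
$M\otimes\overline\Q_\ell$ is a sum of characters
$\psi_1\psi_2\psi_3\chi_{\mathrm{cyc}}^{-1}$, which again satisfy
\eqref{eq:conjugate}. If one of these characters $\psi$ occurs in $W$, then
$\psi(\iota\sigma\iota)=\psi(\sigma)$, since $\iota$ is a scalar on $W$. Hence
$\psi^2=\chi_{\mathrm{cyc}}$. This is impossible, because the Hodge--Tate
weights of $M\otimes\Q_\ell$ at the places above $\ell$ are integers.

Therefore $c$ comes from $H^1(\Gal(E/\Q),M)$. Choose a prime
$p\equiv-1\pmod m$ with $p\ne\ell$. The curve $\mathcal F_m$ is maximal over
$\F_{p^2}$, so the square of a Frobenius element at $p$ acts on $T$ by $-p$.
It also acts trivially on $K$. It is therefore a central element $z$ of
$\Gal(E/\Q)$, and it acts on $M$ by $-p$. The cocycle relation gives
$(z-1)c(\sigma)=(\sigma-1)c(z)$ for all $\sigma$. Hence $p+1$ kills the class
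of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The pointed curve $(\mathcal F_m,O_m)$ has good reduction at every prime
$p\nmid m$. Cycle classes are compatible with specialization; see
\cite[Proposition~2.11]{ELS}. Thus, for $p\nmid m\ell$, the class
$\nu_\ell(\mathcal F_m,O_m)$ is unramified at $p$, and its restriction to a
decomposition group is inflated from the Ceresa class of the reduction in
$H^1(\F_p,M)$.

Suppose that $q\equiv-1\pmod m$ is a power of $p$. The Frobenius of
$\F_{q^2}$ acts on $M$ by $-q$ and has no nonzero invariants. Hence the map
$H^1(\F_p,M)\to H^1(\F_{q^2},M)$ is injective. Together with
Theorem~\ref{thm:fermat} and \eqref{eq:identification}, this proves (1).
Part~(2) follows by applying Proposition~\ref{prop:chebotarev} to the
difference of two classes with the same restrictions.
\end{proof}

\begin{remark}
Apply Proposition~\ref{prop:chebotarev} to multiples of
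$\nu_\ell(\mathcal F_m,O_m)$. It shows that this class has infinite order if
and only if the $\ell$-parts of the orders of the forms \eqref{eq:fermat} are
unbounded as $q$ runs over the primes congruent to $-1$ modulo $m$.
\end{remark}

\end{document}
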